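\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\Sp{\mathbb S}
\def\Le{\mathcal L}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\La{\Lambda}
\def\dd{\,{\rm d}}

\numberwithin{equation}{section}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\begin{document}

\title[Lebesgue constants for convex bodies]{On the order and asymptotics of Lebesgue constants for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B05, 42B08, 52A20, 11H06}
\keywords{Lebesgue constants, Dirichlet kernel, convex bodies, spherical partial sums, Macbeath regions}

\begin{abstract}
We find the order of the Lebesgue constant $\Le(W)$ of an arbitrary convex body $W\subset\R^d$ of large volume in typical position. Let $u(y)=|W\cap(2y-W)|$, and define $\lambda$ by $\int_W(\lambda+u)^{-2}=1$. Then for most rotations $\rho$ and all translations $z$,
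$$
c(d)\int_W\frac{{\rm d}y}{\lambda+u(y)}\le \Le(\rho W+z)\le C(d)\int_W\frac{{\rm d}y}{\lambda+u(y)}.
$$
For a body in any position, we prove that $\Le(nW)$ has the least possible order $\log^dn$ only if $W$ is a polyhedron, and that it has the largest possible order $n^{(d-1)/2}$ exactly when the affine surface area of $W$ is positive. Finally, we show that the Lebesgue constants of the spherical partial sums divided by $n^{(d-1)/2}$ have a limit, and we compute it.
\end{abstract}

\maketitle

\section{Introduction}

The uniform convergence of a Fourier series is governed by the norms of its partial sum operators, the Lebesgue constants. In one variable they equal $\frac4{\pi^2}\log n+\mathcal O(1)$. On the torus $\T^d=\R^d/\Z^d$, $d\ge2$, the partial sum over a bounded set $W\subset\R^d$ has the norm
$$
\Le(W)=\int_{\T^d}|D_W(x)|\dd x,\quad\text{where}\quad D_W(x)=\sum_{k\in W\cap\Z^d}e^{2\pi i(k,x)}.
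$$
This norm depends strongly on the shape of $W$ (see the surveys \cite{L95} and \cite{L06}). Two cases are classical. The first is due to Belinsky \cite{Be}.

\begin{thma}
If $W\subset\R^d$ is a $d$-dimensional convex polyhedron, then for large $n$
$$
C_1(W)\log^dn\le\Le(nW)\le C_2(W)\log^dn.
$$
\end{thma}

The second goes back to Il'in \cite{I}, Babenko \cite{Ba}, and Il'in and Alimov (see \cite[\S1]{L95}).

\begin{thmb}
For the Euclidean unit ball $\B^d$ and $n\ge1$,
\begin{equation}\label{ball}
C_1(d)\,n^{\frac{d-1}2}\le\Le(n\B^d)\le C_2(d)\,n^{\frac{d-1}2}.
\end{equation}
\end{thmb}

Kolomoitsev and Lomako \cite{KL} obtained a form of Theorem A in which the polyhedron is not fixed. They estimate $\Le(W)$ in terms of inscribed and circumscribed boxes and the size of a triangulation. Their starting point was to ask for good constants or an asymptotic formula in place of an order estimate. Beyond polyhedra, the same two questions take the following form. Which geometric quantity gives the order of $\Le(W)$ for a general convex body? Can \eqref{ball} be replaced by an asymptotic equality?

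On the first question the following is known. By results of Yudin \cite{Y1,Y2}, the growth of $\Le(nW)$ for a convex body lies between $\log^dn$ and $n^{(d-1)/2}$. Podkorytov \cite{P} constructed planar convex sets with intermediate rates of growth. The order $n^{(d-1)/2}$ is attained if $\partial W$ contains a sufficiently smooth piece with nonzero curvature \cite[Theorem 1.3]{L95}. For planar convex sets, a lower bound of this order in terms of the curvature holds without smoothness assumptions \cite[Theorem 1.4]{L95}, and Liflyand asks there what smoothness is needed in higher dimensions.

As for the second question, asymptotic formulas are available for certain polyhedra, where they depend on the arithmetic of the slopes (see \cite{NP} and \cite{KLi}). In \cite{KLi} the asymptotic problems of both polyhedral and spherical type are described as central and mostly open. We know of no earlier asymptotic formula for the ball in any dimension $d\ge2$.

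In this paper we answer the first question for bodies in typical position, and the second one in the affirmative. For a convex body $W$, let
$$
u(y)=u_W(y)=|W\cap(2y-W)|,\quad y\in W,
$$
be its Macbeath function \cite{M}, where $|\cdot|$ denotes volume. Define $\lambda=\lambda(W)>0$ and $I_p(W)$ by
\begin{equation}\label{defI}
\int_W\frac{{\rm d}y}{(\lambda+u(y))^2}=1,\qquad I_p(W)=\int_W(\lambda+u(y))^{p-2}\dd y.
\end{equation}
We prove that for \emph{every} convex body of volume at least $C(d)$,
\begin{equation}\label{intro1}
c(d)I_1(W)\le\int_{SO(d)}\Le(\rho W)\dd\rho\le C(d)I_1(W).
\end{equation}
The same order holds for most individual rotations, simultaneously for all translations. There is a matching result for the $L_p$ Lebesgue constants, $1\le p\le2$ (Theorem~\ref{main}). No smoothness is assumed, and $W$ need not be a dilate of a fixed body. The quantity $I_1(W)$ has order $\log^d|W|$ for boxes and $|W|^{(d-1)/(2d)}$ for ellipsoids.

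Some rotations have to be excluded, because the position of a body can change even the power of growth. A circular cylinder $Z\subset\R^3$ parallel to a coordinate axis has $\Le(nZ)\asymp n^{1/2}\log n$, whereas $\Le(n\rho Z)=n^{3/4+o(1)}$ for almost every $\rho$. We do not determine the order in exceptional positions in general. However, the two extreme rates of growth do not depend on the position, and we describe them completely (Theorems~\ref{conv} and~\ref{maxg}). For every convex body $W$,
\begin{align*}
\liminf_{n\to\infty}\frac{\Le(nW)}{\log^dn}<\infty&\iff W\text{ is a polyhedron},\\
\limsup_{n\to\infty}\frac{\Le(nW)}{n^{(d-1)/2}}>0&\iff W\text{ has positive affine surface area}.
\end{align*}
The first statement is a converse of Theorem A. In the second one the lower limit is then positive as well, which answers Liflyand's question for convex bodies.

Finally, we prove that
\begin{equation}\label{intro2}
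\lim_{n\to\infty}\frac{\Le(n\B^d)}{n^{(d-1)/2}}
=\frac2{\pi^2}\int_{\T^d}\int_0^\infty\bigg(1-\prod_{m\in\Z^d}J_0\Big(\frac t{|x+m|^{(d+1)/2}}\Big)\bigg)\frac{{\rm d}t}{t^2}\dd x,
\end{equation}
where $J_0$ is the Bessel function. More generally, the limit exists for every body with real-analytic support function that either is symmetric about the origin or has no center of symmetry (Theorem~\ref{limit}).

Let us indicate the origin of the tools. Coverings by Macbeath regions come from \cite{ELR} and \cite{BL}. Bampouras and Perfekt \cite{BP1,BP2} used the weight $u_W$ and decompositions adapted to it in the study of Paley--Wiener spaces. Averaging over rotations is standard in lattice point problems, see, e.g., \cite{BCT1}. Lower bounds for the Fourier transforms of smooth convex bodies along rays can be found in \cite{BCT2}. Our Lemma~\ref{logd} is a form of a theorem of Vernicos \cite{V} on Hilbert geometries. Random series like the one behind \eqref{intro2} occur in the work of Heath-Brown \cite{HB} on the circle problem.

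The main new step is the lower bound. In \cite{KL} it comes from Hardy's inequality at one corner of the polyhedron. We use Jensen's inequality along rays instead. This works at every boundary point and at every scale, and it allows the contributions to be added on the torus.

\subsection{Work organization}
Section 2 fixes notation and recalls some facts on convex bodies and lattices. Section 3 contains estimates of the Dirichlet kernel that hold in any position. From them we derive in Section 4 the estimate \eqref{intro1} and the converse of Theorem A. Section 5 treats the maximal growth and formula \eqref{intro2}.

\section{Basic notation and preliminary remarks}

We identify $\T^d$ with $[-1/2,1/2)^d$ and write $e(t)=e^{2\pi it}$ and $\Le(W)_p=\|D_W\|_{L_p(\T^d)}$. The dilation parameter $n$ is real. The group $SO(d)$ carries its Haar probability measure. Unless stated otherwise, the constants in $\lesssim$, $\gtrsim$, and $\asymp$ depend only on $d$.

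A convex body is a compact convex set with nonempty interior. By $h_K(\xi)=\max_{z\in K}(z,\xi)$ we denote the support function of $K$, by $K^\circ=\{\xi:h_K(\xi)\le1\}$ its polar, and by $N(K)$ the number of points of $K\cap\Z^d$. We put $h=h_W$. The standard facts on convex bodies used below can be found in \cite{S}.

Let $B=-B$ be a convex body. John's theorem gives
\begin{equation}\label{mahler}
|B|\,|B^\circ|\asymp1.
\end{equation}
Every translate of $\frac12B$ contains at most $N(B)$ integer points. Averaging over translates, and covering $z+TB$ by $\lesssim T^d$ of them, we get
\begin{equation}\label{count}
|B|\lesssim N(B),\qquad N(z+TB)\lesssim T^dN(B),\quad T\ge1,\ z\in\R^d.
\end{equation}
By the transference theorem \cite[Ch.~XI]{C}, there is $R=R(d)$ such that
\begin{equation}\label{transf}
N(RB^\circ)=1\quad\Longrightarrow\quad N(z+\tfrac12B)\ge1\ \text{ for all }z\in\R^d.
\end{equation}
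If a measurable function $g\ge0$ is nonincreasing along every ray from the origin, then
\begin{equation}\label{rot}
\int_{SO(d)}\sum_{m\in\Z^d\setminus\{0\}}g(\rho^{-1}m)\dd\rho\lesssim\int_{\R^d}g(\xi)\dd\xi.
\end{equation}
Indeed, we may replace $g$ by its spherical mean. The superlevel sets of the mean are balls centered at the origin, and such a ball of radius $r>0$ contains $\lesssim r^d$ nonzero integer points.

For $y\in W$ we put
$$
B_y=(W-y)\cap(y-W),\quad\text{so that}\quad u(y)=|B_y|.
$$
Sets such as $\{u<\La\}$ are understood as subsets of $W$. If $0<t<1$ and $z\in y+tB_y$, then
\begin{equation}\label{slow}
(1-t)B_y\subset B_z\subset(1+t)B_y.
\end{equation}
The first inclusion holds because $z+(1-t)B_y\subset y+B_y\subset W$. For the second one, write $z=y+tb$ with $b\in B_y$, and note that $y=(z+t(y-b))/(1+t)$, where $y-b\in W$.

The function $u$ is continuous and vanishes on $\partial W$. By the Brunn--Minkowski inequality, $u^{1/d}$ is concave on $W$. Since $\int_Wu=2^{-d}|W|^2$, we have
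\begin{equation}\label{maxu}
\max u\ge2^{-d}|W|.
\end{equation}
If a half-space cuts off from $W$ a cap of volume $t/2$, then $u\le t$ on this cap. Hence $\int_W(t+u)^{-2}\ge1/(8t)$ for $0<t\le2|W|$. It follows that $\lambda$ in \eqref{defI} exists and is unique, and that for $|W|\ge1$
\begin{equation}\label{lam}
\tfrac18\le\lambda\le|W|^{1/2},\qquad \lambda^p\le I_p(W).
\end{equation}
Note that $\lambda$ and $I_p$ are invariant under volume-preserving affine maps.

\section{Auxiliary results}

\begin{lemma}\label{wet}
Let $0<\La\le8^{-d}|W|$. Then
\begin{equation}\label{wet1}
|\{u<\La\}|\le2^{d-1}|\{\La\le u\le2^d\La\}|.
\end{equation}
Moreover, every point of $\{u<\La\}$ belongs to $y+B_y$ for some $y$ with $u(y)=\La$.
\end{lemma}

\begin{proof}
Place the origin at a maximum point of $u$. For $b\in\partial W$, the function $g(t)=u((1-t)b)^{1/d}$ is concave and nondecreasing on $[0,1]$. We have $g(0)=0$ and, by \eqref{maxu}, $g(1)\ge4\La^{1/d}$. Hence there is a unique $t_0\in(0,1/4]$ with $g(t_0)^d=\La$, and $\La\le g^d\le2^d\La$ on $[t_0,2t_0]$. Since
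$$
\int_0^{t_0}(1-t)^{d-1}\dd t\le2^{d-1}\int_{t_0}^{2t_0}(1-t)^{d-1}\dd t,
$$
integration in polar coordinates gives \eqref{wet1}. Further, for $y=(1-t_0)b$ we have $y\pm t_0b\in W$. Thus the segment $[y,b]$ lies in $y+B_y$.
\end{proof}

The next lemma gives the estimate from above.

\begin{lemma}\label{upper}
Let $0<\La\le8^{-d}|W|$. There are finitely many points $y_j$ with the following properties, in which $B_j=B_{y_j}$ and $u_j=u(y_j)$. One has $u_j\ge\La$, the sets $y_j+\frac1{10}B_j$ are disjoint, and
\begin{equation}\label{up}
\Le(AW+z)_p^p\lesssim\sum_jN(AB_j)^{p-1}+\bigg(\sum_{j:\,u_j\le2^d\La}N(AB_j)\bigg)^{p/2}
\end{equation}
for every invertible matrix $A$, every $z\in\R^d$, and $1\le p\le2$.
\end{lemma}

\begin{proof}
Take a maximal family of points $y_j\in\{u\ge\La\}$ for which the sets $y_j+\frac1{10}B_j$ are disjoint. It is finite by comparison of volumes. If $u(y)\ge\La$, then $y+\frac1{10}B_y$ meets some $y_j+\frac1{10}B_j$. By \eqref{slow} we have $B_y\subset\frac{11}9B_j$, and so $y\in y_j+\frac14B_j$. If in addition $u(y)=\La$, then \eqref{slow} gives $u_j\le2^d\La$ and $y+B_y\subset y_j+\frac32B_j$. Using Lemma~\ref{wet}, we obtain
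\begin{equation}\label{cover}
\{u\ge\La\}\subset\bigcup_j(y_j+\tfrac14B_j),\qquad
\{u<\La\}\subset\bigcup_{u_j\le2^d\La}(y_j+\tfrac32B_j).
\end{equation}
Suppose that $y_i+\frac12B_i$ meets $y_j+\frac12B_j$. Then $\frac13B_j\subset B_i\subset3B_j$ by \eqref{slow}, whence $y_i+\frac1{10}B_i\subset y_j+3B_j$. Comparing volumes, we see that for each $j$ there are $\lesssim1$ such indices $i$. These covering and intersection properties are preserved by affine maps. Therefore, it suffices to deduce from them \eqref{up} with $A$ the identity and $z=0$.

Let
$$
\vp_j=|\tfrac18B_j|^{-1}\,\mathbf 1_{y_j+\frac38B_j}*\mathbf 1_{\frac18B_j}.
$$
Then $0\le\vp_j\le1$, $\vp_j=1$ on $y_j+\frac14B_j$, and $\vp_j=0$ outside $y_j+\frac12B_j$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $\|\widehat{\vp_j}\|_{L_1(\R^d)}\le3^{d/2}$. Periodizing, we see that the polynomial with coefficients $\vp_j(k)$ has norm at most $3^{d/2}$ in $L_1(\T^d)$. Put
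$$
\psi_j=\vp_j\prod_{i<j}(1-\vp_i),\qquad T_j(x)=\sum_{k\in\Z^d}\psi_j(k)e((k,x)).
$$
Only $\lesssim1$ factors of the product differ from $1$ on the support of $\vp_j$. Since multiplication of coefficients corresponds to convolution, $\|T_j\|_1\lesssim1$.

The sum $\sum_j\psi_j=1-\prod_j(1-\vp_j)$ takes values in $[0,1]$, equals $1$ on $\{u\ge\La\}$, and vanishes outside $W$. In particular, Parseval's equality gives, with $N_j=N(B_j)$,
$$
\Big\|\sum_jc_jT_j\Big\|_2^2\le\sum_j|c_j|^2\sum_k\psi_j(k)\le\sum_j|c_j|^2N_j.
$$
Give the index $j$ the mass $1/N_j$. The operator $(b_j)\mapsto\sum_jb_jN_j^{-1}T_j$ then has norm $\lesssim1$ both on $L_1$ and on $L_2$. By the Riesz--Thorin theorem, applied with $b_j=N_j$, we get $\|\sum_jT_j\|_p^p\lesssim\sum_jN_j^{p-1}$.

Finally, the coefficients of $D_W-\sum_jT_j$ lie in $[0,1]$ and are supported in $\{u<\La\}$. Hence its $L_p$ norm is at most $N(\{u<\La\})^{1/2}$. It remains to use \eqref{cover} and \eqref{count}.
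\end{proof}

The estimate from below rests on a one-dimensional fact.

\begin{lemma}\label{jensen}
There is a probability measure $\tau$ on $[1/2,1]$ with the following property. Let $M>0$, and let finitely many numbers $a_k\ge0$ satisfy
$$
\#\{k:a_k\le2\}\ge M,\qquad \#\{k:a_k\le T\}\le C_0T^dM\quad\text{for }T\ge1.
$$
Then
$$
\int\log\Big|\sum_ke(ta_k)\Big|\dd\tau(t)\ge\log M-C(d,C_0).
$$
\end{lemma}

\begin{proof}
Consider the entire function $F(w)=M^{-1}\sum_ke^{-2\pi wa_k}$. We have $F(1)\ge e^{-4\pi}$. For $s=\operatorname{Re}w\in(0,2]$,
$$
|F(w)|\le\frac{2\pi s}M\int_0^\infty e^{-2\pi sT}\,\#\{k:a_k\le T\}\dd T\le C(d,C_0)s^{-d}.
$$
Let $\Delta$ be the triangle with vertices $i/2$, $i$, and $2-3i/4$. It contains the point $1$ in its interior. Let $\omega$ be the harmonic measure of $\Delta$ at this point. Comparing $\Delta$ with the three half-planes that contain it, we see that $\omega$ has a bounded density with respect to arc length. Since $\log(1/s)$ is integrable, the integral of $\log|F|\dd\omega$ over the two slanted sides is at most $C(d,C_0)$. By subharmonicity,
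$$
-4\pi\le\log|F(1)|\le\int_{[i/2,\,i]}\log|F|\dd\omega+C(d,C_0).
$$
As $|F(it)|=M^{-1}|\sum_ke(ta_k)|$, we can take for $\tau$ the normalized restriction of $\omega$ to the vertical side.
\end{proof}

We now assign to each point $y$ a region on which $|D_W|$ is at least of order $u(y)$ in geometric mean. In $\R^d$ these regions have bounded overlap.

\begin{lemma}\label{cells}
For every interior point $y$ of $W$ there are a set $Q_y\subset B_y^\circ$ and a probability measure $\nu_y$ on $Q_y$, with density $\lesssim u(y)$, such that
\begin{equation}\label{overlap}
\int_W\mathbf 1_{Q_y}(\xi)\frac{{\rm d}y}{u(y)}\lesssim1\quad\text{for all }\xi\in\R^d
\end{equation}
and, whenever $N(y+\frac12B_y)\ge1$,
\begin{equation}\label{local}
\int\log|D_W|\dd\nu_y\ge\log u(y)-C(d).
\end{equation}
\end{lemma}

\begin{proof}
Let $K=(W-y)^\circ$. Let $\xi_0+E$, where $E=-E$, be the ellipsoid of maximal volume in $K$; it depends continuously on $y$. By John's theorem, $K\subset\xi_0+dE$. Since $0\in K$, it follows that
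$$
K\subset B_y^\circ=\operatorname{conv}(K\cup(-K))\subset2dE.
$$
Thus $|E|\gtrsim1/u(y)$ by \eqref{mahler}. Put
$$
Q_y=\{\xi:\ \xi+\tfrac14E\subset K\}.
$$
Let $\nu_y$ be the distribution of $t\eta$, where $t$ and $\eta$ are independent, $t$ has distribution $\tau$, and $\eta$ is uniformly distributed in $\xi_0+\frac12E$. We have $t\eta+\frac14E\subset t(\eta+\frac12E)\subset K$ for $1/2\le t\le1$. Hence $\nu_y$ is concentrated on $Q_y$. Its density is at most $|\frac14E|^{-1}\lesssim u(y)$.

Consider the caps $\mathcal C(\xi,T)=\{z\in W:h(\xi)-(z,\xi)\le T\}$. We claim that for $\xi\in Q_y$ and $T\ge1$,
\begin{equation}\label{caps}
y+B_y\subset\mathcal C(\xi,2),\qquad \mathcal C(\xi,T)\subset y+16dTB_y.
\end{equation}
To check this we may assume that $y=0$. Then $0\le h(\xi)\le1$, and $|(z,\xi)|\le1$ for $z\in B_y$. This gives the first inclusion. By the definition of $Q_y$, every $z\in W$ satisfies $(z,\xi)+\frac14h_E(z)\le1$. If $z\in\mathcal C(\xi,T)$, then $(z,\xi)\ge-T$, and so $h_E(z)\le8T$. Therefore $h_{B_y^\circ}(z)\le16dT$, which is the second inclusion.

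Fix $\xi$. By \eqref{caps}, every $y$ with $\xi\in Q_y$ lies in $\mathcal C(\xi,2)$ and satisfies $u(y)\ge(32d)^{-d}|\mathcal C(\xi,2)|$. This proves \eqref{overlap}.

Now let $k_0\in\Z^d\cap(y+\frac12B_y)$, and put $M=N(\frac12B_y)$. Then $M\gtrsim u(y)$ by \eqref{count}, and $k_0+\frac12B_y\subset y+B_y$. For $\eta\in\xi_0+\frac12E$, relations \eqref{caps} and \eqref{count} show that the numbers $a_k=h(\eta)-(k,\eta)$, $k\in W\cap\Z^d$, satisfy the conditions of Lemma~\ref{jensen} with $C_0=C(d)$. Since $|\sum_ke(ta_k)|=|D_W(t\eta)|$, averaging over $\eta$ gives \eqref{local}.
\end{proof}

On the torus the regions $Q_y$ may overlap heavily. The following lemma measures the resulting loss.

\begin{lemma}\label{lower} {\sc (Main Lemma)}
Let $U\subset W$ be a measurable set at a positive distance from $\partial W$ such that $N(y+\frac12B_y)\ge1$ for all $y\in U$. Put
$$
\kappa(y)=u(y)\int_U\sum_{m\in\Z^d\setminus\{0\}}|B_y^\circ\cap(B_w^\circ+m)|\,\frac{{\rm d}w}{u(w)}.
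$$
Then for $1\le p\le2$,
$$
\Le(W)_p^p\gtrsim\int_U\frac{u(y)^{p-2}}{1+\kappa(y)}\dd y.
$$
\end{lemma}

\begin{proof}
Denote
$$
\sigma(\xi)=\int_U\mathbf 1_{Q_y}(\xi)\frac{{\rm d}y}{u(y)},\qquad \Sigma(\xi)=\sum_{m\in\Z^d}\sigma(\xi+m).
$$
The function $\sigma$ has bounded support, and $\sigma\lesssim1$ by \eqref{overlap}. The functions $D_W$ and $\Sigma$ are periodic. Using this and the bound on the density of $\nu_y$, we get
\begin{equation}\label{unfold}
\begin{split}
\Le(W)_p^p&\ge\int_{\T^d}\frac{|D_W|^p\,\Sigma}{1+\Sigma}\dd x=\int_{\R^d}\frac{|D_W|^p\,\sigma}{1+\Sigma}\dd\xi\\
&=\int_U\int_{Q_y}\frac{|D_W|^p}{1+\Sigma}\dd\xi\,\frac{{\rm d}y}{u(y)}
\gtrsim\int_U\int\frac{|D_W|^p}{1+\Sigma}\dd\nu_y\,\frac{{\rm d}y}{u(y)^2}.
\end{split}
\end{equation}
Separating the term $m=0$ and recalling that $Q_w\subset B_w^\circ$, we obtain
$$
\int\Sigma\dd\nu_y\lesssim1+u(y)\sum_{m\ne0}\int_{B_y^\circ}\sigma(\xi+m)\dd\xi\le1+\kappa(y).
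$$
Two applications of Jensen's inequality and \eqref{local} now give
$$
\int\frac{|D_W|^p}{1+\Sigma}\dd\nu_y\ge\frac{\exp\big(p\int\log|D_W|\dd\nu_y\big)}{\int(1+\Sigma)\dd\nu_y}\gtrsim\frac{u(y)^p}{1+\kappa(y)}.
$$
It remains to substitute this into \eqref{unfold}.
\end{proof}

The last lemma of this section is purely geometric (cf.\ \cite{V}).

\begin{lemma}\label{logd}
Let $o$ be an interior point of $W$ and $W_\delta=\delta o+(1-\delta)W$. If $W$ has at least $v$ extreme points, then
$$
\liminf_{\delta\to0}\frac1{\log^d(1/\delta)}\int_{W_\delta}\frac{{\rm d}y}{u(y)}\ge c(d)\,v.
$$
\end{lemma}

\begin{proof}
We first show, by induction on $d\ge1$, that for all $W$ and $o$
\begin{equation}\label{ind}
\int_{W_\delta}\frac{{\rm d}y}{u(y)}\ge c(d)\log^d\frac1\delta,\qquad 0<\delta\le\delta_0(d).
\end{equation}
The integral is affine invariant. For $d=1$ we may take $W=[0,1]$. Then $W_\delta\supset[\delta,1/2]$, and $u(y)=2y$ on this interval, which gives \eqref{ind}.

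Let $d\ge2$, and let $\ell$ be an affine function with $\ell(W)=[0,1]$. We may regard $\ell$ as the last coordinate. Take $q\in W$ with $\ell(q)=0$. For $0<t<\ell(o)$, the section $W^t=W\cap\{\ell=t\}$ contains in its relative interior the point $o_t=\alpha o+(1-\alpha)q$, where $\alpha=t/\ell(o)\ge t$. If $t\ge\sqrt\delta$, then
$$
\sqrt\delta\,o_t+(1-\sqrt\delta)W^t\subset W_{\alpha\sqrt\delta}\subset W_\delta.
$$
For $y\in W^t$, the body $B_y$ has height at most $2t$, and its largest horizontal section is the central one. Hence $u_W(y)\le2t\,u_{W^t}(y)$. Applying the induction hypothesis to the sections, we get, for $\delta\le\delta_0(d-1)^2$ and $\sqrt\delta<t_0\le\ell(o)$,
\begin{equation}\label{ind2}
\int_{W_\delta\cap\{\ell<t_0\}}\frac{{\rm d}y}{u(y)}\gtrsim\log^{d-1}\frac1\delta\cdot\log\frac{t_0}{\sqrt\delta}.
\end{equation}
Replacing $\ell$ by $1-\ell$ if necessary, we can take $t_0=1/2$. This proves \eqref{ind}.

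By Straszewicz's theorem, every extreme point is a limit of exposed points. Thus $W$ has $v$ distinct exposed points $q_i$. Choose functions $\ell_i$ as above, with $\ell_i$ vanishing on $W$ only at $q_i$. For a sufficiently small $t_0$ the caps $W\cap\{\ell_i<t_0\}$ are disjoint. Adding the corresponding inequalities \eqref{ind2} completes the proof.
\end{proof}

\section{Main results}

We begin with the order of the Lebesgue constants in typical position. Recall that $I_p(W)$ is defined in \eqref{defI}.

\begin{theorem}\label{main} {\sc (Main Theorem)}
There is a constant $C(d)$ with the following property. Let $1\le p\le2$ and $0<\e\le1/2$, and let $W\subset\R^d$ be a convex body with $|W|\ge C(d)/\e$. Then there is a set $G\subset SO(d)$ of measure at least $1-\e$ such that
\begin{equation}\label{T1}
\e^2I_p(W)\lesssim\Le(s\rho W+z)_p^p\lesssim\e^{-1}I_p(W)
\end{equation}
for all $\rho\in G$, $z\in\R^d$, and $1\le s\le2$. Moreover, for every $z\in\R^d$,
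\begin{equation}\label{T2}
\int_{SO(d)}\Le(\rho W+z)_p^p\dd\rho\asymp I_p(W).
\end{equation}
\end{theorem}

\begin{proof}
\emph{The estimate from above.} By \eqref{lam}, we can apply Lemma~\ref{upper} with $\La=\lambda$. Let $\Phi(\rho)$ be the right-hand side of \eqref{up} for $A=2\rho$. Then $\Le(s\rho W+z)_p^p\lesssim\Phi(\rho)$ for all $z$ and $1\le s\le2$. Since $u_j\ge\lambda\ge1/8$, inequality \eqref{rot} gives
$$
\int_{SO(d)}N(2\rho B_j)\dd\rho\lesssim1+u_j\lesssim u_j.
$$
The exponents $p-1$ and $p/2$ lie in $[0,1]$. By concavity,
$$
\int_{SO(d)}\Phi(\rho)\dd\rho\lesssim\sum_ju_j^{p-1}+\bigg(\sum_{u_j\le2^d\lambda}u_j\bigg)^{p/2}.
$$
The sets $y_j+\frac1{10}B_j$ are disjoint and have volumes $10^{-d}u_j$. On the $j$th of them $\lambda+u\asymp u_j$ by \eqref{slow}. Hence the first sum is $\lesssim I_p(W)$, and the sum in parentheses is $\lesssim\lambda^2\int_W(\lambda+u)^{-2}=\lambda^2$. As $\lambda^p\le I_p(W)$, we conclude that $\int\Phi\dd\rho\lesssim I_p(W)$. This gives the upper bound in \eqref{T2}. By Markov's inequality, it also gives the upper bound in \eqref{T1} outside a set of measure at most $\e/2$.

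\emph{The estimate from below.} Let $C_1=C_1(d)\ge1$ be a constant to be chosen. Put
$$
\La=\max\{\lambda,C_1/\e\},\qquad U=\{u\ge\La\}.
$$
By \eqref{lam}, we have $\La\le8C_1\lambda/\e$, and $\La\le8^{-d}|W|$ if $C(d)$ is large enough. For $y\in U$, denote
$$
\kappa(y,\rho)=u(y)\int_U\sum_{m\ne0}|B_y^\circ\cap(B_w^\circ+\rho^{-1}m)|\,\frac{{\rm d}w}{u(w)}.
$$
The function $\xi\mapsto|B_y^\circ\cap(B_w^\circ+\xi)|$ is even, and its $d$th root is concave on its support. Hence it is nonincreasing along rays. Its integral equals $|B_y^\circ||B_w^\circ|$. By \eqref{rot}, \eqref{mahler}, and the definition of $\lambda$,
\begin{equation}\label{meank}
\int_{SO(d)}\kappa(y,\rho)\dd\rho\lesssim\int_U\frac{{\rm d}w}{u(w)^2}\le4\int_W\frac{{\rm d}w}{(\lambda+u(w))^2}=4.
\end{equation}
In the same way,
\begin{equation}\label{meanN}
\int_{SO(d)}\big(N(R\rho B_y^\circ)-1\big)\dd\rho\lesssim\frac1{u(y)}\le\frac\e{C_1}.
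\end{equation}
Let $U_\rho$ be the set of those $y\in U$ for which $\kappa(y,\rho)\le C_1/\e$ and $N(R\rho B_y^\circ)=1$. By \eqref{meank} and \eqref{meanN}, we can choose $C_1$ so that, for each $y\in U$, the set of $\rho$ with $y\notin U_\rho$ has measure at most $\e/4$. By Fubini's theorem and Markov's inequality,
\begin{equation}\label{half}
\int_{U_\rho}u^{p-2}\dd y\ge\frac12\int_Uu^{p-2}\dd y
\end{equation}
for all $\rho$ outside a set of measure at most $\e/2$.

Fix such a $\rho$. We apply Lemma~\ref{lower} to the body $s\rho W+z$ and the set $s\rho U_\rho+z$. Under this map $B_y^\circ$ becomes $s^{-1}\rho B_y^\circ\subset\rho B_y^\circ$, the function $u$ is multiplied by $s^d$, and the measure ${\rm d}w/u(w)$ is preserved. Thus the condition of the lemma holds by \eqref{transf}, and the function $\kappa$ in it is at most $2^dC_1/\e$. Using \eqref{half} and then \eqref{wet1}, we obtain
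$$
\Le(s\rho W+z)_p^p\gtrsim\e\int_Uu^{p-2}\dd y\gtrsim\e\int_W(\La+u)^{p-2}\dd y\ge\e\Big(\frac\lambda\La\Big)^{2-p}I_p(W)\gtrsim\e^2I_p(W).
$$
This proves \eqref{T1}. The lower bound in \eqref{T2} follows on taking $\e=1/2$.
\end{proof}

\begin{corollary}\label{ae}
Let $W$ be a convex body. For almost every $\rho\in SO(d)$ there is $n_0$ such that
$$
\frac{I_1(nW)}{\log^4n}\lesssim\Le(n\rho W+z)\lesssim I_1(nW)\log^2n,\qquad n\ge n_0,\ z\in\R^d.
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $2^jW$ with $\e=j^{-2}$ and use the Borel--Cantelli lemma. It remains to note that $I_1(s2^jW)\asymp I_1(2^jW)$ for $1\le s\le2$ and large $j$. This follows from \eqref{T1} with $\e=1/3$, applied to both bodies.
\end{proof}

Let us compute $I_1$ in some examples. Suppose that $W$ is an affine image of a body $K$ of unit volume, and put $\delta=\lambda(W)/|W|$. Then \eqref{defI} becomes
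\begin{equation}\label{scale}
\int_K\frac{{\rm d}y}{(\delta+u_K(y))^2}=|W|,\qquad I_1(W)=\int_K\frac{{\rm d}y}{\delta+u_K(y)}.
\end{equation}
For $K=[0,1]^d$ we have $u_K(y)=\prod_j2\min\{y_j,1-y_j\}$. In view of \eqref{lam}, for large $|W|$ we get $I_1(W)\asymp\log^d(1/\delta)\asymp\log^d|W|$. Power growth is covered by the next statement.

\begin{corollary}\label{power}
Let $K$ be a convex body such that $|\{u_K\le t\}|\asymp t^\beta$ for small $t$, where $0<\beta<1$. Then for all affine images $W$ of $K$ of large volume,
$$
\int_{SO(d)}\Le(\rho W)\dd\rho\asymp I_1(W)\asymp|W|^{\frac{1-\beta}{2-\beta}}.
$$
Here the constants depend on $K$.
\end{corollary}

\begin{proof}
We may assume that $|K|=1$. For $q=1,2$ and small $\delta$,
$$
\int_K(\delta+u_K)^{-q}\dd y=q\int_0^\infty|\{u_K\le t\}|\,(\delta+t)^{-q-1}\dd t\asymp\delta^{\beta-q}.
$$
It remains to use \eqref{scale} and \eqref{T2}.
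\end{proof}

For instance, let $K=\B^r\times[0,1]^{d-r}$, $2\le r\le d$. The Macbeath function of a product is the product of the Macbeath functions, and $u_{\B^r}(y)\asymp(1-|y|)^{(r+1)/2}$. Hence $\beta=2/(r+1)$, and
$$
\int_{SO(d)}\Le(n\rho K)\dd\rho\asymp n^{\frac{d(r-1)}{2r}},\qquad\text{whereas}\qquad \Le(nK)\asymp n^{\frac{r-1}2}\log^{d-r}n.
$$
Together with Corollary~\ref{ae}, this gives the statement about the cylinder made in the introduction.

The following converse of Theorem A holds in every position.

\begin{theorem}\label{conv}
Let $W$ be a convex body with $v\le\infty$ extreme points. Then
\begin{equation}\label{T3}
\liminf_{n\to\infty}\frac{\Le(nW)}{\log^dn}\ge c(d)\,v.
\end{equation}
In particular, $\Le(nW)/\log^dn\to\infty$ unless $W$ is a polyhedron.
\end{theorem}

\begin{proof}
Let $o+r\B^d\subset W$ and $\delta=2\sqrt d/(rn)$. We apply Lemma~\ref{lower} to the body $nW$ and the set $U=nW_\delta$. For $y\in U$ we have $B_y\supset2\sqrt d\,\B^d$. Hence $y+\frac12B_y$ contains an integer point. Also $B_y^\circ\subset(2\sqrt d)^{-1}\B^d$, so that $\kappa=0$. Therefore,
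$$
\Le(nW)\gtrsim\int_{nW_\delta}\frac{{\rm d}y}{u_{nW}(y)}=\int_{W_\delta}\frac{{\rm d}y}{u_W(y)},
$$
and \eqref{T3} follows from Lemma~\ref{logd}.
\end{proof}

\section{Asymptotics of the Lebesgue constants of maximal growth}

In this section $W$ is a fixed convex body, constants may depend on $W$, and
$$
g_n=n^{-\frac{d-1}2}D_{nW},\qquad n\ge1.
$$
Let $S$ be the surface area measure of $W$ on the unit sphere $\Sp^{d-1}$, and let $f$ be the density of its absolutely continuous part. We use the following theorem of Aleksandrov (see \cite{H} and \cite{S}). For almost every $\theta\in\Sp^{d-1}$, the function $h$ is differentiable at $\theta$, there is a positive semidefinite operator $H_\theta$ on $\theta^\perp$ such that
\begin{equation}\label{alex}
h(\theta+\eta)=h(\theta)+(\nabla h(\theta),\eta)+\tfrac12(H_\theta\eta,\eta)+o(|\eta|^2),\qquad\eta\in\theta^\perp,
\end{equation}
and $f(\theta)=\det H_\theta$. The affine surface area of $W$ equals $\int f^{d/(d+1)}\dd\theta$. Thus it vanishes if and only if $f=0$ almost everywhere.

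We call $\theta$ \emph{regular} if the above properties hold, $f(\theta)>0$, and $\theta$ is not parallel to a nonzero integer vector. Almost every $\theta$ with $f(\theta)>0$ is regular. Recall that $\nabla h(\theta)$ is the point of $\partial W$ with outer normal $\theta$. If $\theta$ is regular, then this point has no other outer unit normal, since otherwise $h$ would be linear on a two-dimensional cone containing $\theta$ and $H_\theta$ would be degenerate. Put
$$
a(\xi)=\frac{e^{-\pi i(d+1)/4}}{2\pi}\,\frac{f(\xi/|\xi|)^{1/2}}{|\xi|^{(d+1)/2}}.
$$
This function is locally integrable, and it is square integrable outside any neighborhood of the origin.

We first bound the $L_2$ norm of $g_n$ from above. Then we find asymptotically orthogonal components of $g_n$ that exhaust this bound.

\begin{lemma}\label{norm}
{\rm(i)} The functions $g_n$ are bounded in $L_2$ outside any neighborhood of the origin in $\T^d$, and they are uniformly integrable on $\T^d$.

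{\rm(ii)} There is a set $Z\subset\T^d$ of measure zero, containing the origin, such that for every compact $K\subset\T^d\setminus Z$,
$$
\limsup_{n\to\infty}\int_K|g_n|^2\dd x\le\int_K\sum_{m\in\Z^d}\big(|a(x+m)|^2+|a(-x-m)|^2\big)\dd x.
$$
\end{lemma}

\begin{proof}
Let $X_n=nW\cap\Z^d$ and $l\in\Z^d\setminus\{0\}$. By Parseval's equality,
\begin{equation}\label{pars}
\int_{\T^d}|g_n(x)|^2\big(1-\cos2\pi(l,x)\big)\dd x=n^{1-d}\,\#\big(X_n\setminus(X_n+l)\big).
\end{equation}
By convexity, $\#(X_n\setminus(X_n+l))$ is the number of cosets of $\Z l$ in $\Z^d$ that meet $nW$.

(i) If $l$ is $q$ times a coordinate vector, $q\in\mathbb N$, then \eqref{pars} is at most $Cq$. Taking $q=1/(4r)$, where $r=2^{-2},2^{-3},\dots$, we see that the integral of $|g_n|^2$ over $\{r\le\|x\|_\infty\le2r\}$ is at most $C/r$. Hence the integral of $|g_n|$ over this set is at most $Cr^{(d-1)/2}$. Both claims follow. (This is essentially Yudin's estimate \cite{Y1}.)

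(ii) Write $l=ql_0$ with $q\in\mathbb N$ and $l_0$ primitive. The orthogonal projection of $\Z^d$ onto $l^\perp$ is a lattice of covolume $1/|l_0|$, and over each of its points there lie $q$ cosets of $\Z l$. All but $o(n^{d-1})$ of the corresponding lines that meet $nW$ do so in a chord longer than $|l|$. Hence \eqref{pars} tends to $|l|$ times the volume of the projection of $W$ onto $l^\perp$. By Cauchy's projection formula, this limit equals
$$
\frac12\int_{\Sp^{d-1}}|(l,\theta)|\dd S(\theta)=\int_{\Sp^{d-1}}\int_\R\frac{1-\cos2\pi(l,t\theta)}{(2\pi t)^2}\dd t\dd S(\theta).
$$
Let $\mu$ be the image of $(2\pi t)^{-2}\dd t\dd S(\theta)$ under the map $(t,\theta)\mapsto t\theta\bmod\Z^d$. We have shown that $\int P|g_n|^2\dd x\to\int P\dd\mu$ for every even trigonometric polynomial $P$ with $P(0)=0$. Put $\chi(x)=\sum_j\sin^2\pi x_j$. Since all the measures involved are even, the finite measures $\chi|g_n|^2\dd x$ converge weakly to $\chi\dd\mu$. Therefore $\limsup\int_K|g_n|^2\dd x\le\mu(K)$ for every compact $K\not\ni0$.

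The part of $\mu$ that comes from the singular part of $S$ is concentrated on a null set. We take this set, together with the origin, as $Z$. Passing to polar coordinates, we see that the remaining part of $\mu$ has the density written in (ii).
\end{proof}

\begin{lemma}\label{weak}
For every compact set $K\subset\R^d\setminus\Z^d$, the functions $g_n\,e(-nh)$ converge to $a$ weakly in $L_2(K\cap\{a\ne0\})$.
\end{lemma}

\begin{proof}
Fix a regular $\theta$ and put $H=H_\theta$. Consider the affine maps
$$
A_n(v,s)=n\nabla h(\theta)+\sqrt n\,v-s\theta,\qquad v\in\theta^\perp,\ s\in\R,
$$
and the convex bodies $K_n=A_n^{-1}(nW)\subset\{s\ge0\}$. By \eqref{alex}, for $\eta\in\theta^\perp$,
$$
h_{K_n}(\eta,-1)=n\Big(h\Big(\theta+\frac\eta{\sqrt n}\Big)-\Big(\nabla h(\theta),\theta+\frac\eta{\sqrt n}\Big)\Big)\to\tfrac12(H\eta,\eta).
$$
Also $h_{K_n}(\eta,1)\to\infty$, because $W$ has positive width. Thus, outside a hyperplane, the support functions of $K_n$ converge pointwise to that of the paraboloid
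$$
P=\{(v,s):\ s\ge\tfrac12(H^{-1}v,v)\}.
$$
This implies the set convergence $K_n\to P$ (see \cite[Theorems 7.17 and 11.34]{RW}). By convexity, $K_n\cap\{s\le T\}\to P\cap\{s\le T\}$ in the Hausdorff metric for every $T>0$. Since $0\in K_n$, for $T\ge1$ we have $K_n\cap\{s\le T\}\subset T(K_n\cap\{s\le1\})$. For large $n$ this set lies in a ball of radius $C(\theta)T$.

Next, let $\e>0$, and let $B$ be the image of the ball of radius $\e$ under the linear part of $A_n$. Then
$$
B^\circ=\{\xi:\ n|\xi'|^2+(\xi,\theta)^2\le\e^{-2}\},
$$
where $\xi'$ is the projection of $\xi$ onto $\theta^\perp$. As $\theta$ is not parallel to a nonzero integer vector, $N(RB^\circ)=1$ for large $n$. By \eqref{transf}, every ball of radius $\e$ then contains a point of $A_n^{-1}(\Z^d)$. So the diameter of the Voronoi cells of $A_n^{-1}(\Z^d)$ tends to zero. Their volume is $n^{-(d-1)/2}$.

The $s$-coordinate of $A_n^{-1}(k)$ is $nh(\theta)-(k,\theta)$. It follows that the measures
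$$
\alpha_n=n^{-\frac{d-1}2}\sum_{k\in nW\cap\Z^d}\delta_{nh(\theta)-(k,\theta)}
$$
satisfy $\alpha_n([0,T])\to|P\cap\{s\le T\}|$, and that $\alpha_n([0,T])\le C(\theta)(1+T)^d$ for all $T>0$ and large $n$. Hence they converge, as tempered distributions, to the measure
$$
{\rm d}\alpha(s)=f(\theta)^{1/2}\,\frac{(2\pi s)^{(d-1)/2}}{\Gamma((d+1)/2)}\dd s,\qquad s>0.
$$
For $\operatorname{Re}w>0$ we have $\int e^{-2\pi ws}\dd\alpha(s)=(2\pi)^{-1}f(\theta)^{1/2}w^{-(d+1)/2}$. Letting $w\to it$, we see that the Fourier transform of $\alpha$ equals $a(t\theta)$ for $t>0$. Consequently,
\begin{equation}\label{ray}
g_n(t\theta)\,e(-nh(t\theta))=\int e(-ts)\dd\alpha_n(s)\to a(t\theta)
\end{equation}
in the sense of distributions on $(0,\infty)$.

It suffices to prove the lemma with $K$ replaced by a set $\{t\theta:t\in J,\ \theta\in\Theta\}$, where $J$ is a bounded open interval and the closure of the set does not meet $\Z^d$. By Lemma~\ref{norm}(i), our functions are bounded in $L_2$ on this set. Multiply \eqref{ray} by $\phi\in C_c^\infty(J)$ and integrate in $t$. The resulting functions of $\theta$ are bounded in $L_2(\Theta)$ and converge almost everywhere on $\{f>0\}$. Hence they converge weakly in $L_2(\Theta\cap\{f>0\})$. Since the products $\phi(t)\psi(\theta)$ span a dense subspace, the lemma follows.
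\end{proof}

We also need a form of the Riemann--Lebesgue lemma. Let $\vp$ be a real Lipschitz function on the cube $\T^d$, let $F\in L_1(\T^d)$, and suppose that $\nabla\vp\ne0$ almost everywhere on $\{F\ne0\}$. Then
\begin{equation}\label{RL}
\int_{\T^d}F(x)\,e(n\vp(x))\dd x\to0,\qquad n\to\infty,
\end{equation}
because, by the coarea formula, the image of $F\dd x$ under $\vp$ is absolutely continuous.

The next theorem gives the main term of the Dirichlet kernel of any convex body at the scale $n^{(d-1)/2}$.

\begin{theorem}\label{expan}
For $x\in[-1/2,1/2)^d$, let
$$
G_{n,M}(x)=\sum_{|m|\le M}\Big(a(x+m)\,e\big(nh(x+m)\big)+\overline{a(-x-m)}\,e\big(-nh(-x-m)\big)\Big).
$$
Then
$$
\lim_{M\to\infty}\limsup_{n\to\infty}\|g_n-G_{n,M}\|_{L_1(\T^d)}=0.
$$
\end{theorem}

\begin{proof}
Write the terms of $G_{n,M}$ as $a_\iota e(n\vp_\iota)$, where $\iota=(m,\pm)$ and $\vp_\iota(x)=\pm h(\pm(x+m))$. Then $\nabla\vp_\iota(x)=\nabla h(\pm(x+m))$ almost everywhere. For almost every $x$, the vectors $\pm(x+m)$ have pairwise different directions. Different regular directions are normals at different boundary points. Hence, for $\iota\ne\iota'$, we have $\nabla\vp_\iota\ne\nabla\vp_{\iota'}$ almost everywhere on $\{a_\iota a_{\iota'}\ne0\}$. By \eqref{RL}, two different terms are asymptotically orthogonal on any measurable set on which both are square integrable.

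Let $K$ be a compact subset of $(-1/2,1/2)^d\setminus Z$. Since $g_n(x)=g_n(x+m)=\overline{g_n(-x-m)}$, Lemma~\ref{weak} gives
$$
\int_Kg_n\,\overline{a_\iota e(n\vp_\iota)}\dd x\to\int_K|a_\iota|^2\dd x.
$$
Expanding the square and using Lemma~\ref{norm}(ii), we get
\begin{equation}\label{onK}
\limsup_{n\to\infty}\int_K|g_n-G_{n,M}|^2\dd x\le\sum_{|m|>M}\int_K\big(|a(x+m)|^2+|a(-x-m)|^2\big)\dd x.
\end{equation}
The right-hand side tends to zero as $M\to\infty$.

On $K'=\T^d\setminus K$ we estimate the two terms with $m=0$ trivially. To the sum of the others we apply the Cauchy--Schwarz inequality and asymptotic orthogonality. This gives
$$
\limsup_{n\to\infty}\int_{K'}|G_{n,M}|\dd x\le\int_{K'}\big(|a(x)|+|a(-x)|\big)\dd x+C|K'|^{1/2},
$$
with $C$ independent of $M$. The measure $|K'|$ can be made arbitrarily small, and the functions $g_n$ are uniformly integrable. Together with \eqref{onK}, this proves the theorem.
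\end{proof}

\begin{theorem}\label{maxg}
Let $W$ be a convex body. If the affine surface area of $W$ is positive, then $\Le(nW)\asymp n^{(d-1)/2}$ for large $n$. Otherwise $\Le(nW)=o(n^{(d-1)/2})$.
\end{theorem}

\begin{proof}
The norms $\|g_n\|_1$ are bounded by Lemma~\ref{norm}(i). Testing the convergence in Lemma~\ref{weak} against $a/|a|$, we get $\liminf\|g_n\|_1\ge\int_{\T^d}|a|\dd x$. This is positive unless $f=0$ almost everywhere. In the latter case $G_{n,M}=0$, and $\|g_n\|_1\to0$ by Theorem~\ref{expan}.
\end{proof}

In the last theorem, $\vartheta_m$ and $\vartheta_m'$, $m\in\Z^d$, are independent random variables uniformly distributed on $[0,2\pi]$, and $\mathbb E$ denotes expectation.

\begin{theorem}\label{limit}
Let $W$ be a convex body whose support function is real-analytic on $\R^d\setminus\{0\}$.

{\rm(i)} If $W=-W$, then
$$
\lim_{n\to\infty}\frac{\Le(nW)}{n^{(d-1)/2}}=2\int_{\T^d}\mathbb E\,\Big|\sum_{m\in\Z^d}|a(x+m)|\cos\vartheta_m\Big|\dd x.
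$$

{\rm(ii)} If $W$ has no center of symmetry, then
$$
\lim_{n\to\infty}\frac{\Le(nW)}{n^{(d-1)/2}}=\int_{\T^d}\mathbb E\,\Big|\sum_{m\in\Z^d}\big(|a(x+m)|e^{i\vartheta_m}+|a(-x-m)|e^{i\vartheta'_m}\big)\Big|\dd x.
$$
Both limits are finite and positive.
\end{theorem}

\begin{proof}
Fix $M$. Let $\vp_1,\dots,\vp_r$ be the functions $h(x+m)$, $|m|\le M$, in case (i), and the functions $h(\pm(x+m))$, $|m|\le M$, in case (ii). Consider a nontrivial integer combination
$$
\vp(x)=\sum_{|m|\le M}\big(c_mh(x+m)+c_m'h(-x-m)\big),
$$
where all $c_m'=0$ in case (i). We claim that $\nabla\vp\ne0$ almost everywhere.

The function $\vp$ is continuous, and it is real-analytic on the complement of a finite set. This complement is connected since $d\ge2$. If the claim fails, then $\vp$ is constant. Looking near the point $x=-m$, we see that $c_mh(\xi)+c_m'h(-\xi)$ is smooth at $\xi=0$. Being positively homogeneous of degree one, this function is linear. Its even part then vanishes. Since $h(\xi)+h(-\xi)>0$ for $\xi\ne0$, we get $c_m'=-c_m$. In case (i) this means that $c_m=0$. In case (ii), if $c_m\ne0$, then $h(\xi)-h(-\xi)$ is linear, that is, $W$ has a center of symmetry. So in both cases all the coefficients vanish, a contradiction.

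Let $F$ be an integrable function on $\T^d$ with values in $C(\T^r)$. Then
\begin{equation}\label{weyl}
\int_{\T^d}F\big(x;n\vp_1(x),\dots,n\vp_r(x)\big)\dd x\to\int_{\T^d}\int_{\T^r}F(x;t)\dd t\dd x.
\end{equation}
Indeed, for trigonometric polynomials in $t$ with integrable coefficients this follows from the claim and \eqref{RL}. The general case is obtained by approximation with Fej\'er means in $t$.

The function $|G_{n,M}|$ has the form of the integrand on the left of \eqref{weyl}. In case (i) we use here that $h$ and $a$ are even, so that $G_{n,M}=2\operatorname{Re}\sum_{|m|\le M}a(x+m)e(nh(x+m))$. Hence $\|G_{n,M}\|_1$ tends to the expression in the theorem with the sum restricted to $|m|\le M$. The random series over $m\ne0$ converges in $L_2$ with respect to $x$ and the probability measure, since its terms are orthogonal. Letting $M\to\infty$ and applying Theorem~\ref{expan}, we obtain both formulas.

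Finally, for a smooth $h$ the measure $S$ is absolutely continuous. Thus $f$ does not vanish almost everywhere, and the limits are positive by Theorem~\ref{maxg}.
\end{proof}

\begin{corollary}\label{sphere}
For every $d\ge2$, the Lebesgue constants of the spherical partial sums satisfy \eqref{intro2}.
\end{corollary}

\begin{proof}
For $W=\B^d$ we have $h(\xi)=|\xi|$ and $f=1$. By Theorem~\ref{limit}(i), the limit equals
$$
\frac1\pi\int_{\T^d}\mathbb E\,|Y(x)|\dd x,\qquad\text{where}\quad Y(x)=\sum_{m\in\Z^d}\frac{\cos\vartheta_m}{|x+m|^{(d+1)/2}}.
$$
It remains to use the identities
$$
|Y|=\frac2\pi\int_0^\infty\frac{1-\cos tY}{t^2}\dd t,\qquad \mathbb E\,e^{it\cos\vartheta_m}=J_0(t),
$$
and the independence of the variables $\vartheta_m$.
\end{proof}

\end{document}
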